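\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\title[Betti numbers of Jacobian ideals of arrangements]
{A Direct Approach to the Graded Betti Numbers of Jacobian Ideals of Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Migliore and Nagel proved that the minimal free resolutions of the Jacobian ideal $J$ of a
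line arrangement and of its Milnor module $J^{sat}/J$ can be read from that of $J^{sat}$.
We give a short proof in which the only homological tool is the Auslander--Buchsbaum formula.
It produces the maps in the resolutions as well as the Betti numbers. The same method gives
their resolution for unions of disconnected pencils in $\PP^n$. We also obtain their bounds on
the global Tjurina number by counting, and add a missing case of equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the algebra of a hyperplane arrangement, including its freeness, is recorded in the
minimal free resolution of its Jacobian ideal. This note gives direct proofs of results of
Migliore and Nagel \cite{MN25} about that resolution.

Throughout, $K$ is a field of characteristic zero, $S=K[x_0,\dots,x_n]$ with $n\ge2$, and
$\fm=(x_0,\dots,x_n)$. Let $\cA$ be a set of $d\ge 2$ hyperplanes in $\PP^n$ with equations
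$\ell_1,\dots,\ell_d$, and put $f=\ell_1\cdots\ell_d$. The partial derivatives of $f$ generate
an ideal $J=\Jac(f)$ of height two, and $J^{top}$ denotes the intersection of its primary
components of height two. If $n=2$, then $J^{top}$ is the saturation $J^{sat}$. In this case the
\emph{Milnor module} $M=J^{sat}/J$ has finite length, and $\cA$ is \emph{free} exactly when
$M=0$. Our main goal is the following result, which is \cite[Theorem 9.1]{MN25}.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\cA\subset\PP^2$ be an arrangement of $d$ lines that is not free, and let
\[
0\to G\to S^b(-d+1)\oplus F\to J^{sat}\to0
\]
be a graded minimal free resolution, where $F$ has no summand $S(-d+1)$. Then $b\ge3$, and with
$E=S^{b-3}(-d+1)\oplus F$ there are graded minimal free resolutions
\begin{gather*}
0\to E^*(-3d+3)\to G^*(-3d+3)\to G\to E\to M\to0,\\
0\to E^*(-3d+3)\to G^*(-3d+3)\to S^3(-d+1)\to J\to0.
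\end{gather*}
\end{theorem*}

The hard part of the proof in \cite{MN25} is to show that $J^{top}$ vanishes in degrees below
$d-1$. For this, $J$ is linked to a ``general residual''. The primary decomposition of the
residual is computed, its regularity is bounded by a theorem of Derksen and Sidman, and the
bound is carried back by resolutions of $E$- and $N$-type and local duality. The theorem then
follows from a mapping cone, the self-duality of reflexive modules of rank two, and a separate
argument for minimality.

Earlier work offers a second route in the plane. Hassanzadeh and Simis
\cite[Proposition~1.3]{HS} obtain the resolution of $M$ from that of $J$, using a duality
theorem that they prove with a spectral sequence. They also obtain the resolution of $J^{sat}$
when $M$ vanishes in degrees at most $d-1$. Dimca \cite[Section 2]{D} combines their result with
Schenck's regularity bound \cite{Sch} to show that $M$ always vanishes in degrees below $d-1$.
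DiPasquale, Sidman and Traves \cite{DST} describe the forms of least degree in $J^{top}$ and
relate them to the resolution of $J$ through the same duality.

The proof given here needs no link, no regularity bound and no duality theorem. It applies one
standard fact three times: a submodule of a free module is determined in codimension two if its
projective dimension is at most one. This fact is recalled in Section~\ref{sec:background}. In
Section~\ref{sec:initial} we apply it to the ideal $(f/\ell_1,\dots,f/\ell_d)$ and get the degree
bound. In Section~\ref{sec:main} we write down the resolution of $M$ by a determinant, and two
more applications show that it is exact. Minimality is visible from the formula.

Both constructions have been used before. Burity, Simis and Toh\u{a}neanu
\cite[Section~1.2]{BST}, in treating generic arrangements, note that
$(f/\ell_1,\dots,f/\ell_d)$ contains $J^{sat}$ because it is a perfect ideal. The complex in
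Section~\ref{sec:main} is a Buchsbaum--Rim complex \cite{BR}. For its use in resolving a quotient
of two ideals such as $J^{sat}/J$, see Lira, Oliveira, Ramos and Simis \cite[Section~3.3]{LORS};
a related complex goes back to Andrade and Simis \cite{AS}. Our contribution is to observe that
these two devices suffice to prove the theorem for every line arrangement. What we need about
them is proved below.

The last two sections treat the other two theorems displayed in the introduction of \cite{MN25},
and are not needed for the theorem above. Section~\ref{sec:pencils} computes the Betti numbers
of unions of disconnected pencils, and Section~\ref{sec:tjurina} bounds the global Tjurina number.
We do not revisit the freeness criterion of \cite{MN25} or its results on adding almost generic
hyperplanes.

\section{Background}\label{sec:background}

This section contains the two elementary lemmas on which everything else rests. For a submodule
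$N$ of a finitely generated free $S$-module $L$, set
\[
\overline N=\{v\in L \mid v\in N_\fp \text{ for every prime $\fp\subset S$ of height at most }2\}.
\]
This operation preserves inclusions. Since $J$ has height two, $\overline J=J^{top}$.

\begin{lemma}\label{lem:closed}
If $\pd N\le1$, then $\overline N=N$.
\end{lemma}

\begin{proof}
Put $C=L/N$, so that $\pd C\le2$. A nonzero element of $C$ remains nonzero in $C_\fp$ for some
associated prime $\fp$ of $C$. For such a prime $\depth C_\fp=0$. The Auslander--Buchsbaum formula
$\pd C_\fp+\depth C_\fp=\depth S_\fp$ \cite[Theorem 19.9]{E} then shows that $\fp$ has height at
most two.
\end{proof}

The second lemma is the exact sequence underlying liaison addition (see \cite{GM}).

\begin{lemma}\label{lem:sum}
Write $f=g_1\cdots g_k$ with forms $g_j$ of degree $d_j$, and for each $j$ let $I_j\subseteq S$
be a homogeneous ideal containing $g_j$. Then there is a graded exact sequence
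\[
0\to S^{k-1}(-d)\to\bigoplus_{j=1}^k I_j(d_j-d)\to\sum_{j=1}^k\frac f{g_j}\,I_j\to0.
\]
\end{lemma}

\begin{proof}
The surjection sends $(a_j)$ to $\sum a_jf/g_j$. The $g_j$ are pairwise coprime, so if this sum is
zero, then $g_j$ divides $a_j$ for each $j$. Hence the kernel consists of the tuples
$(c_1g_1,\dots,c_kg_k)$ with $c_j\in S$ and $\sum c_j=0$.
\end{proof}

\section{The initial degree of the top-dimensional part}\label{sec:initial}

We can now prove \cite[Theorem 5.2]{MN25}.

\begin{theorem}\label{thm:initial}
For every arrangement $\cA\subset\PP^n$, the initial degree of $J^{top}$ is $d-1$. In particular,
any linearly independent partial derivatives of $f$ are part of a minimal generating set of
$J^{top}$.
\end{theorem}

\begin{proof}
Let $I=(f/\ell_1,\dots,f/\ell_d)$. The product rule gives $J\subseteq I$, and Lemma~\ref{lem:sum},
with $g_j=\ell_j$ and $I_j=S$, gives $\pd I\le1$. By Lemma~\ref{lem:closed},
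\[
J\subseteq J^{top}=\overline J\subseteq\overline I=I.
\]
Both $J$ and $I$ are generated in degree $d-1$.
\end{proof}

\section{Resolutions of the Milnor module and the Jacobian ideal}\label{sec:main}

In this section $n=2$. We construct both resolutions from the presentation matrix of $J^{sat}$.

\begin{theorem}\label{thm:main}
Let $\cA\subset\PP^2$ be an arrangement of $d$ lines that is not free, and let
\[
0\to G\xrightarrow{\ \gamma\ }S^b(-d+1)\oplus F\to J^{sat}\to0
\]
be a graded minimal free resolution, where $F$ has no summand $S(-d+1)$. Then $b\ge3$, and with
$E=S^{b-3}(-d+1)\oplus F$ there are graded minimal free resolutions
\begin{gather}
0\to E^*(-3d+3)\xrightarrow{\ \delta^*\ }G^*(-3d+3)\xrightarrow{\ \varepsilon\ }G
\xrightarrow{\ \delta\ }E\to M\to0,\label{eq:M}\\
0\to E^*(-3d+3)\xrightarrow{\ \delta^*\ }G^*(-3d+3)\xrightarrow{\ \alpha\varepsilon\ }
S^3(-d+1)\to J\to0.\label{eq:J}
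\end{gather}
Here $E^*(-3d+3)=S^{b-3}(-2d+2)\oplus F^*(-3d+3)$.
\end{theorem}

\begin{proof}
The three partial derivatives of $f$ are linearly independent, since otherwise $J$ would be a
complete intersection, hence saturated. By Theorem~\ref{thm:initial} we have $b\ge3$, and we may
take them as the first three generators of $J^{sat}$. Write accordingly
\[
\gamma=(\alpha,\delta)\colon G\to S^3(-d+1)\oplus E.
\]
Factoring out the first three generators gives $\coker\delta=M$. The syzygies of the partial
derivatives are the elements of $\im\gamma$ with zero component in $E$, so $\alpha$ maps
$\ker\delta$ isomorphically onto the module of these syzygies. Thus \eqref{eq:J} is exact as soon
as \eqref{eq:M} is.

\smallskip
\emph{The map $\varepsilon$.} Let $r$ be the rank of $E$. Then $G$ has rank $r+2$, and $r\ge1$
because $M\ne0$. Fix homogeneous bases, so that $\delta$ is an $r\times(r+2)$ matrix and elements
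of $G^*$ are row vectors. Define $\varepsilon\colon G^*\to G$ by
\[
v(\varepsilon(u))=\det\begin{pmatrix}\delta\\u\\v\end{pmatrix}\qquad\text{for }u,v\in G^*.
\]
The determinant vanishes if $u$ or $v$ is a row of $\delta$. Hence $\varepsilon\delta^*=0$ and
$\delta\varepsilon=0$, so \eqref{eq:M} is a complex.

\smallskip
\emph{Exactness.} Localize at a prime $\fp$ of height at most two. As $M_\fp=0$, the map $\delta$
becomes surjective, so $\delta=(\mathrm{Id}_r\ \ 0)$ in a suitable basis of $G_\fp$. In this basis
$\delta^*$ is the inclusion of the first $r$ coordinates and, up to a unit,
\[
\varepsilon(u_1,\dots,u_{r+2})=(0,\dots,0,-u_{r+2},u_{r+1})^T.
\]
So \eqref{eq:M} is exact at every such $\fp$. It follows that $\delta^*$ is injective and that
\[
\ker\varepsilon\subseteq\overline{\im\delta^*},\qquad
\ker\delta\subseteq\overline{\im\varepsilon}.
\]
Since $\im\delta^*$ is free, Lemma~\ref{lem:closed} gives $\ker\varepsilon=\im\delta^*$. Therefore
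$\pd(\im\varepsilon)\le1$, and the same lemma gives $\ker\delta=\im\varepsilon$.

\smallskip
\emph{Degrees and minimality.} Let $a_1,\dots,a_r$ and $c_1,\dots,c_{r+2}$ be the degrees of the
basis elements of $E$ and $G$. Since $S/J^{sat}$ has dimension one, the numerator
$1-3z^{d-1}-\sum z^{a_i}+\sum z^{c_j}$ of its Hilbert series is divisible by $(1-z)^2$.
Differentiating at $z=1$ gives $\sum c_j-\sum a_i=3d-3$.

The matrix of $\varepsilon$ has zero diagonal, and its $(j,k)$ entry is, up to sign, the $r$-minor
of $\delta$ omitting columns $j$ and $k$. This minor has degree $3d-3-c_j-c_k$, so $\varepsilon$
has degree zero on $G^*(-3d+3)$. Finally, the entries of $\delta$ lie in $\fm$ and $r\ge1$, so the
entries of $\delta^*$, $\varepsilon$ and $\alpha\varepsilon$ lie in $\fm$ too.
\end{proof}

\section{Unions of disconnected pencils}\label{sec:pencils}

We return to $\PP^n$ and use Lemma~\ref{lem:sum} with a coarser factorization of $f$. Let $S(\cA)$
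be the set of intersections of two distinct hyperplanes of $\cA$. For $P\in S(\cA)$, let $t_P$ be
the number of hyperplanes of $\cA$ containing $P$, and let $g_P$ be the product of their equations.
Put $S_0(\cA)=\{P\in S(\cA)\mid t_P\ge3\}$.

We need two consequences of Euler's relation, by which $g\in\Jac(g)$ for every form $g$ of positive
degree. First, $g_P$ is a squarefree form in two variables after a change of coordinates, so its two
partial derivatives are coprime. Thus $\Jac(g_P)$ is a complete intersection of type $(t_P-1,t_P-1)$.
Second, if $u$ is a form outside a prime $\fp$, then
\begin{equation}\label{eq:local}
\Jac(ug)_\fp=\Jac(g)_\fp.
\end{equation}
Indeed, both sides contain $g$, and they agree modulo $g$ by the product rule.

As in \cite{MN25}, call $\cA$ a \emph{union of disconnected pencils} if none of its hyperplanes
contains two elements of $S_0(\cA)$. In that case let $s$ be the number of hyperplanes containing no
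element of $S_0(\cA)$, and put
\[
k=|S_0(\cA)|+s,\qquad b=2|S_0(\cA)|+s,\qquad
G=S^{k-1}(-d)\oplus\bigoplus_{P\in S_0(\cA)}S(-d-t_P+2).
\]
Then $f=g_1\cdots g_k$, where the $g_j$ are the forms $g_P$ with $P\in S_0(\cA)$ and the $s$
remaining linear forms.

The resolution below is \cite[Corollary 8.12]{MN25}. Cohen--Macaulayness was proved earlier in
\cite[Theorem 3.7]{MNS}, and the formula for $J^{top}$ is an iterated form of
\cite[Theorem 4.5]{MN23}.

\begin{theorem}\label{thm:pencils}
If $\cA\subset\PP^n$ is a union of disconnected pencils, then $J^{top}=\sum_j(f/g_j)\Jac(g_j)$, and
this ideal has the graded minimal free resolution
\[
0\to G\to S^b(-d+1)\to J^{top}\to0.
\]
\end{theorem}

\begin{proof}
Let $I=\sum_j(f/g_j)\Jac(g_j)$, and note that $\Jac(g_j)=S$ if $g_j$ is linear. Consider the
surjections
\[
S^b(-d+1)\to\bigoplus_j\Jac(g_j)(d_j-d)\to I.
\]
The kernel of the first is free, with one Koszul relation of degree $d+t_P-2$ for each
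$P\in S_0(\cA)$. The kernel of the second is $S^{k-1}(-d)$ by Lemma~\ref{lem:sum}. So the composite
has kernel $G$. This resolution of $I$ is minimal because all relations have degree at least $d$.
By Lemma~\ref{lem:closed} we have $\overline I=I$, and it remains to show that $I_\fp=J_\fp$ for
every prime $\fp$ of height at most two.

Suppose that $\fp$ contains no $g_j$ except possibly $g_1$. Then $f/g_1$ is a unit in $S_\fp$ and
the other $f/g_j$ are multiples of $g_1$. So $I_\fp=\Jac(g_1)_\fp=J_\fp$ by \eqref{eq:local}.

Now suppose that $\fp$ contains two of the $g_j$. Then it contains exactly two of the $\ell_i$, say
$\ell_1$ and $\ell_2$, because three or more would all divide a single $g_P$ with $P\in S_0(\cA)$.
Each $g_j$ has at most one linear factor in $\fp$, so $\Jac(g_j)_\fp=S_\fp$ by \eqref{eq:local}.
Hence $I_\fp=(\ell_1,\ell_2)_\fp=\Jac(\ell_1\ell_2)_\fp=J_\fp$.
\end{proof}

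For lines we recover \cite[Theorem 9.6]{MN25}.

\begin{corollary}\label{cor:pencils}
Let $\cA\subset\PP^2$ be a union of disconnected pencils.
\begin{itemize}
\item[(a)] If all $d$ lines are concurrent, then $\cA$ is free, with minimal resolution
\[
0\to S(-2d+2)\to S^2(-d+1)\to J\to0.
\]
\item[(b)] If $d-1$ of the lines, but not all, are concurrent, then $\cA$ is free, with minimal
resolution
\[
0\to S(-2d+3)\oplus S(-d)\to S^3(-d+1)\to J\to0.
\]
\item[(c)] In all other cases $\cA$ is not free, and the minimal resolutions are
\begin{gather*}
0\to S^{b-3}(-2d+2)\to G'\to G\to S^{b-3}(-d+1)\to M\to0,\\
0\to S^{b-3}(-2d+2)\to G'\to S^3(-d+1)\to J\to0,
\end{gather*}
where $G'=S^{k-1}(-2d+3)\oplus\bigoplus_{P\in S_0(\cA)}S(-2d+t_P+1)$.
\end{itemize}
\end{corollary}

\begin{proof}
Case (a) means that $(|S_0(\cA)|,s)$ is $(1,0)$ or $(0,2)$, that is, $b=2$. Case (b) means that it
is $(1,1)$ or $(0,3)$, that is, $b=3$. If $\cA$ is not free, then Theorem~\ref{thm:main} applies with
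$F=0$, and $M\ne0$ forces $b\ge4$. Conversely, if $b\ge4$, then $J^{sat}$ needs more generators than
$J$, so $\cA$ is not free. The resolutions are those of Theorems~\ref{thm:pencils}
and~\ref{thm:main}, since $G'=G^*(-3d+3)$.
\end{proof}

In the resolution of $M$ in \cite[Theorem 9.6(c)]{MN25}, the twist $-2d+t_P+1$ is misprinted as
$-2d+t_P-1$.

\begin{example}
Let $f=x_0x_1x_2\ell$ with $\ell=x_0+x_1+x_2$. The ideal $J^{sat}$ is generated by the partial
derivatives $f_i=f/x_i+f/\ell$ and by $f/\ell$, with relations $x_if_i=(x_i+\ell)f/\ell$. So $\alpha$
is diagonal and $\delta=-(x_0+\ell,\,x_1+\ell,\,x_2+\ell)$. Here \eqref{eq:M} is the Koszul complex
resolving $M\cong K(-3)$, and \eqref{eq:J} says that the relations
$x_i(x_j+\ell)f_i=x_j(x_i+\ell)f_j$ generate the syzygies of $J$.
\end{example}

\begin{remark}
The same argument resolves the general residual, as in \cite[Theorem~8.11]{MN25}. Let $\partial$ be
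a directional derivative with $\partial\ell_i\neq0$ for all $i$. For a nonconstant factor $g$ of $f$,
put $\rho(g)=(g,\partial g):\Jac(g)$. For general $\partial$, the ideal $\rho(f)$ is the general
residual. Since $f$ and $\partial f$ are coprime, Lemma~\ref{lem:closed} applies to $(f,\partial f)$,
and hence $\overline{\rho(f)}=\rho(f)$. By the product rule, \eqref{eq:local} holds for $\rho$, and
clearly $\rho(\ell_i)=S$. In coordinates with $g_P\in K[x_0,x_1]$ and
$\partial=\partial/\partial x_0$, Euler's relation gives
$(g_P,\partial g_P)=(x_1\,\partial g_P/\partial x_1,\ \partial g_P)$. So
$\rho(g_P)=(x_1,\partial g_P)$, a complete intersection of type $(1,t_P-1)$. For a union of
disconnected pencils, the proof of Theorem~\ref{thm:pencils} with $\rho$ in place of $\Jac$ now
yields the minimal resolution
\[
0\to S^{b-1}(-d)\to S^k(-d+1)\oplus\bigoplus_{P\in S_0(\cA)}S(-d+t_P-1)\to\rho(f)\to0.
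\]
\end{remark}

\section{Bounds for the global Tjurina number}\label{sec:tjurina}

By \eqref{eq:local}, the global Tjurina number $\tau=\deg J$ equals $\sum_{P\in S(\cA)}(t_P-1)^2$.
We derive the bounds of \cite[Theorem 7.1 and Corollary 7.3]{MN25} from two familiar counts. The
first, over pairs of hyperplanes, is also used in \cite[Section 2]{D}. The second is over the
hyperplanes through a subspace of maximal multiplicity.

\begin{theorem}\label{thm:tjurina}
Let $\cA\subset\PP^n$ consist of $d\ge3$ hyperplanes, and put $m=\max_P t_P$.
\begin{itemize}
\item[(a)] One has $\tau\ge\binom d2$, with equality if and only if $m=2$.
\item[(b)] If $m\le d-1$, then $\tau\le d^2-3d+3$, with equality if and only if $m=d-1$.
\item[(c)] If $m\le d-2$, then $\tau\le d^2-4d+7$. Equality holds in exactly two cases:
\begin{itemize}
\item[(i)] $d\ge5$, and $\cA$ consists of $d-2$ hyperplanes through some $Q\in S(\cA)$ and two more
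hyperplanes whose intersection lies in one of the first $d-2$;
\item[(ii)] $\cA$ is the braid arrangement, given in suitable coordinates by
\[
f=x_0x_1x_2(x_0-x_1)(x_0-x_2)(x_1-x_2).
\]
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Counting pairs gives $\sum_P\binom{t_P}2=\binom d2$. Hence $\tau-\binom d2=\sum_P\binom{t_P-1}2$,
which proves (a). It also follows that $\tau=d(d-1)-\sigma$, where $\sigma=\sum_P(t_P-1)$.

Fix $Q$ with $t_Q=m$, and let $H\in\cA$ contain $Q$. Sorting the hyperplanes not containing $Q$ by
their intersection with $H$ gives $\sum_{P\subset H,\,P\ne Q}(t_P-1)=d-m$. No $P\ne Q$ lies in two
such $H$. Therefore
\begin{equation}\label{eq:count}
\sigma\ \ge\ m-1+m(d-m)\ =\ 3d-7+(m-3)(d-2-m),
\end{equation}
with equality if and only if
\begin{itemize}
\item[$(*)$] every $P\in S(\cA)$ lies in a hyperplane of $\cA$ through $Q$.
\end{itemize}
If $m=d-1$, then $(*)$ holds and $\sigma=2d-3$. If $2=m\le d-2$, then
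$\sigma=\binom d2>3d-7\ge2d-3$. If $3\le m\le d-2$, then \eqref{eq:count} gives
$\sigma\ge3d-7>2d-3$. This proves (b) and the inequality in (c). It also shows that equality holds
in (c) if and only if $d\ge5$, $m\in\{3,d-2\}$ and $(*)$ is satisfied. For $m=d-2$ this is case (i).

Assume then that $m=3$, $d\ge6$ and $(*)$ holds. Take three hyperplanes not containing $Q$. Any two
of them meet inside one of the three hyperplanes through $Q$. Since $m=3$, their equations
$x_0,x_1,x_2$ are independent, and different pairs meet inside different hyperplanes through $Q$.
After rescaling, two of the latter are $x_0-x_1$ and $x_0-x_2$. The third lies in their span, so it
is $x_1-x_2$.

Suppose there were a seventh hyperplane, with equation $\ell=\sum a_ix_i$. Again by $(*)$ and $m=3$,
it would meet $V(x_0)$ inside $V(x_1-x_2)$. So $a_1+a_2=0$, and $a_i=0$ for $i>2$. By symmetry
$a_0+a_1=a_0+a_2=0$, which gives $\ell=0$. Hence $\cA$ is the braid arrangement. Conversely, that
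arrangement has four subspaces with $t_P=3$ and three with $t_P=2$, so $\tau=19=6^2-4\cdot6+7$.
\end{proof}

\begin{remark}
Case (ii) is missing from the description of equality in
\cite[Theorem~7.1(c) and Corollary~7.3(c)]{MN25}. The inequalities stated there are not affected.
\end{remark}

\end{document}
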